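\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\newcommand{\pr}{\operatorname{\mathbf{P}}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sorting and Learning from Counterexamples in $d$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $n$ known points of $\R^d$ are ranked by their projections on an
unknown direction. A learner repeatedly proposes an order of the points and is
shown a pair that it has ordered incorrectly. The ranking carries only
$O(d\log n)$ bits of information. Alon, Moran and Moran showed that
$O(d^2\log n)$ proposals suffice, and asked whether $O(d\log n)$ are enough.

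We show that they are not. When $\log n\ge\log^3 d$, the query complexity is
$\Theta(d^2\log n)$, even for randomized learners that may propose arbitrary
orders. For every $n\ge d^3$ it is $\Omega(d^2\log n/\log^2 d)$. The best
previous lower bound was $\Omega(d\log n)$. The proof applies an entropy
accounting, similar to one that Daskalakis, Karp, Mossel, Riesenfeld and Verbin used for
sorting posets, to the adversary's supply of points.

We also consider learners whose proposals must come from the target class. For
these we obtain the tight bound $\Theta(d^2\log n)$ for all $n\ge d^3$. The
same bound holds for properly learning a halfspace on $n$ arbitrary points
with equivalence queries.

One gap remains: for arbitrary orders and $d^3\le n<2^{\log^3 d}$, the upper
and lower bounds differ by a factor of at most $O(\log^2 d)$.
\end{abstract}

\section{Introduction}

A sorting algorithm usually chooses which two elements to compare. In many
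applications the choice lies with someone else. A recommendation system, for
example, displays a complete ranking, and the user points to one pair that is
out of order. This is the equivalence query model of Angluin~\cite{Angluin},
specialized to linear orders (see also~\cite{BLMMN}).

Rankings of this kind are often governed by a few numerical features, so that
the number of possible rankings is far below $n!$. When elements can be
compared at will, a small set of candidates is a great help.
Fredman~\cite{Fredman} showed that an order known to lie among $N$ candidates
can be sorted with $\log N+2n$ comparisons. Daskalakis, Karp, Mossel,
Riesenfeld and Verbin~\cite{DKMRV} reached the information-theoretic bound for
posets of bounded width, by weighting each binary search with the number of
surviving candidates. This paper determines how far sorting from
counterexamples falls short of the corresponding bound.

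\subsection{Definitions}

Logarithms are to base $2$. Let $V\subset\R^d$ be a set of $n$ points. We
treat a point $v$ as the linear form $v(w)=\langle v,w\rangle$ on directions
$w\in\R^d$. A direction is \emph{generic} if the values $v(w)$, $v\in V$, are
distinct. It then \emph{induces} a ranking of $V$.

The \emph{target} is an unknown induced ranking. The \emph{learner} knows $V$,
and each of its queries is a linear order of $V$, called a \emph{proposal}. If
the proposal equals the target, the process ends. Otherwise an \emph{oracle}
returns a \emph{counterexample}, which is a pair that the proposal and the
target order differently. The learner may be randomized and has unlimited
computing power. Its cost is the expected number of queries for the worst
target and oracle, both fixed in advance.

We write $Q(n,d)$ for the cost of the best learner on the worst set $V$. A
learner is \emph{proper} if each of its proposals is an induced ranking, and
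$Q_{\rm prop}(n,d)$ is the same quantity for proper learners.

In the \emph{halfspace problem}, the target and the proposals are sets of the
form $\{v\in V: v(w)>\beta\}$, and a counterexample is a point of their
symmetric difference. We write $Q_{\rm half}(n,d)$ for its complexity.

\subsection{Sorting and learning from counterexamples}

A set $V$ has $n^{O(d)}$ induced rankings. If proposals were allowed to be
intransitive, the learner could orient each pair by a majority vote of the
surviving candidates and finish in $O(d\log n)$ queries~\cite{Littlestone}.
Alon, Moran and Moran~\cite{AMM} studied the problem for genuine orders. They
proved that
\[
\Omega(d\log n)\ \le\ Q(n,d)\ \le\ Q_{\rm prop}(n,d)\ \le\ O(d^2\log n),
\]
and asked whether the upper bound on $Q(n,d)$ can be improved to $O(d\log n)$.
They also showed that $O(n\log n)$ queries suffice for any target order. A
lower bound of order $d^2\log n$ therefore requires $n=\Omega(d^2)$.

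For halfspaces, Maass and Tur\'an~\cite{MT} obtained nearly tight bounds when
$V$ is a grid. In terms of the number of points, their lower bound is
$\Omega(d\log n)$. For arbitrary $V$, a standard centerpoint argument gives
$O(d^2\log n)$. We know of no earlier lower bound above $d\log n$ for any of
the three problems.

\subsection{Techniques}

Every order reverses some arc of a directed cycle. If the target reverses only
one arc, at a random place, the learner has to try about half of the arcs.
Alon, Moran and Moran used such a cycle in their lower bound for oracles that
may lie. We equip each arc with a binary search that the learner must complete
before it learns whether the arc is the reversed one. A cycle of length
$\Theta(d)$ then costs $\Omega(d\log n)$ queries, but it occupies all $d$
dimensions.

To gain another factor of $d$, we reuse these dimensions for $\Theta(d)$
cycles at successively smaller scales. The points of each cycle must cancel
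the effect of all earlier cycles. Since $V$ is fixed in advance, it has to
contain a version of each point for every history that may need to be
cancelled. The naive number of versions is exponential in $d$.

Here we use an entropy count that resembles the analysis of~\cite{DKMRV}. In their algorithm, an outcome that
leaves $D'$ of $D$ candidates is charged $\log(D/D')$. Likely outcomes are
almost free, and the charges telescope. They spend these charges on queries,
and we spend them on the description of a point. We arrange that each point
depends only on heavily biased bits of the history, and we keep the versions
whose total charge is small. The bits are made biased by storing partial sums
in extra coordinates. This step uses the familiar dyadic decomposition of
prefix sums~\cite{Fenwick}, and it trades resolution between two axes as in
sparse grids~\cite{BG}.

\subsection{Main Results and Paper Outline}

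Throughout, $d$ exceeds a sufficiently large absolute constant.
Section~\ref{sec:adversary} describes the adversary that underlies all of our
bounds. Sections~\ref{sec:sorting} and~\ref{sec:proper} establish the
following theorems.

\begin{theorem}\label{thm:main}
For $n\ge d^3$,
\[
Q(n,d)=\Omega\Bigl(d^2\log n\cdot\min\Bigl\{1,\frac{\log n}{\log^3 d}\Bigr\}\Bigr).
\]
In particular, $Q(n,d)=\Theta(d^2\log n)$ whenever $\log n\ge\log^3 d$.
\end{theorem}

\begin{theorem}\label{thm:proper}
For $n\ge d^3$, both $Q_{\rm prop}(n,d)$ and $Q_{\rm half}(n,d)$ are
$\Theta(d^2\log n)$.
\end{theorem}

Section~\ref{sec:variants} treats untruthful oracles, separation oracles for
linear inequalities, and learners that may also compare pairs.

\section{Hiding a direction: the {\sc Cycles} adversary}\label{sec:adversary}

Let $\ell=2^L$ be the power of two with $d/8<\ell\le d/4$. The
\emph{positions} are $0,\dots,\ell-1$, and the predecessor $t-1$ of a position
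is taken modulo $\ell$. The adversary has two integer parameters,
$1\le R\le\ell/2$ and $b\ge4$. We set $m=2^b$. The \emph{stages} are
$0,\dots,R-1$.

The adversary chooses a uniformly random sequence of distinct positions
$j_0,\dots,j_{R-1}$, called the \emph{cuts}. Independently, for every stage
$r$ and position $t$, it chooses a uniform \emph{key}
$\theta_{r,t}\in\{0,\dots,m-1\}$. Define
\[
s(t,j)=t+\ell\,\ind{t<j}.
\]
As a function of $t$, this takes distinct integer values and orders the
positions as $j,\dots,\ell-1,0,\dots,j-1$. For every $t$, including $t=0$,
\begin{equation}\label{eq:step}
s(t,j)-s(t-1,j)=1-\ell\,\ind{t=j}.
\end{equation}
For a small $\eps>0$, fixed below, the hidden direction $w$ has the $3\ell+1$
coordinates
\[
x_*=1,\qquad
x_t=\sum_{q=0}^{R-1}\eps^q s(t,j_q),\qquad
\mu_t=\sum_{q=0}^{R-1}\eps^q\,\ind{j_q=t},\qquad
\nu_t=\sum_{q=0}^{R-1}\eps^q\,\ind{j_q=t}\,\theta_{q,t}.
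\]
The remaining coordinates are zero, except in Section~\ref{sec:entropy}, where
some of them are functions of the cuts. We use the names of the coordinates
also for the corresponding linear forms.

\begin{definition}
A \emph{layout} assigns to each stage $r$ and each history
$j_0,\dots,j_{r-1}$ a set of \emph{available} positions, and a form $z_t$ for
each available $t$. It must satisfy two conditions. First, at each stage, each
position is available with probability at least $7/8$. Second, for every $w$
with the given history,
\begin{equation}\label{eq:value}
z_t(w)=\sum_{q=r}^{R-1}\eps^q s(t,j_q).
\end{equation}
\end{definition}

Fix a layout, a stage $r$ and a history. A position $t$ is \emph{guarded} if
$t-1$ and $t$ are both available and $t\notin\{j_0,\dots,j_{r-1}\}$. For each
guarded $t$ and each threshold $c\in\{\frac12,\frac32,\dots,m-\frac32\}$,
define the \emph{pivot}
\begin{equation}\label{eq:pivot}
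a_{t,c}=z_{t-1}+\tfrac12\eps^r x_*+2\ell\,(\nu_t-c\mu_t).
\end{equation}

A \emph{statement} $u\prec v$ about two forms is \emph{true} if $u(w)<v(w)$.
Stage $r$ has statements of two kinds.
\begin{itemize}
\item The \emph{arcs} are the statements $z_{t'}\prec z_t$, where $t$ follows
$t'$ in the cyclic order of the available positions. They form a directed
cycle. If fewer than two positions are available, the stage has no statements
and is skipped.
\item Each pivot has the two statements $z_{t-1}\prec a_{t,c}$ and
$a_{t,c}\prec z_t$. The first is \emph{selected} if $\theta_{r,t}>c$, and the
second is selected otherwise.
\end{itemize}

\begin{claim}\label{clm:true}
If $\eps$ is small enough in terms of $\ell$ and $m$, then the following hold
at every stage $r$. Exactly one arc is false, and the history and $j_r$
determine which one. For guarded $t$, the arc $z_{t-1}\prec z_t$ is false if
and only if $j_r=t$. Every selected statement is true.
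\end{claim}

\begin{proof}
The implied constants in this proof depend only on $\ell$ and $m$. By
\eqref{eq:value}, $\eps^{-r}z_t(w)=s(t,j_r)+O(\eps)$. The forms $z_t$ are
therefore ordered by the rotation that starts at $j_r$, which gives the
assertions about arcs.

Let $t$ be guarded. Since $t$ is not an earlier cut, $\mu_t$ and $\nu_t$ have
no terms with $q<r$. By \eqref{eq:step} and \eqref{eq:pivot},
\begin{align*}
\eps^{-r}(a_{t,c}-z_{t-1})(w)&=\tfrac12+2\ell(\theta_{r,t}-c)\,\ind{j_r=t}+O(\eps),\\
\eps^{-r}(z_t-a_{t,c})(w)&=\tfrac12+\bigl(2\ell(c-\theta_{r,t})-\ell\bigr)\,\ind{j_r=t}+O(\eps).
\end{align*}
If $j_r\ne t$, both quantities are positive. Suppose that $j_r=t$, and note
that $|\theta_{r,t}-c|\ge1/2$. The first quantity is positive when
$\theta_{r,t}>c$, and the second is positive when $\theta_{r,t}<c$.
\end{proof}

Fix such an $\eps$. To handle the three problems together, we suppose that
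each proposal \emph{accepts} some of the statements and \emph{contests} the
rest, subject to two conditions.
\begin{itemize}
\item[(A)] At each stage, the accepted statements are those that hold in some
strict partial order on the forms of that stage.
\item[(B)] Each statement has an associated answer, which is a valid
counterexample whenever the statement is true and contested. In particular, a
correct proposal accepts every true statement.
\end{itemize}
By (A), every proposal contests an arc at every stage that is not skipped.
Figure~\ref{fig:oracle} describes the oracle. To \emph{return} a statement
means to give its associated answer and stop. All answers are valid by
Claim~\ref{clm:true} and (B).

\begin{figure}[ht]\centering
\fbox{\begin{minipage}{5.7in}
{\bf Oracle} {\sc Cycles}\\
{\bf input:} a proposal\\[4pt]
{\bf for} each stage $r=0,\dots,R-1$ that is not skipped:
\begin{enumerate}
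\item Take the first contested arc of stage $r$, in a fixed order of the arcs.
\item If this arc is $z_{t-1}\prec z_t$ with $t$ guarded, go through the $b$
thresholds $c$ met by a binary search for $\theta_{r,t}$. At each of them, if
the selected statement of $a_{t,c}$ is contested, {\bf return} that statement.
\item If the arc is true, {\bf return} it.
\end{enumerate}
If nothing has been returned, give any truthful response.
\end{minipage}}
\caption{The oracle for a given layout, cuts and keys.}\label{fig:oracle}
\end{figure}

\begin{lemma}\label{lem:cost}
Under (A) and (B), every learner makes at least $R\ell b/128$ queries in
expectation against {\sc Cycles}.
\end{lemma}

\begin{proof}
By averaging over the learner's coins, we may take it to be deterministic. We
may also assume that it finishes for every choice of cuts and keys, since
otherwise the expectation is infinite.

Fix a stage $r$ and condition on all cuts and keys of earlier stages. This
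fixes the oracle's behavior at those stages. It also fixes the statements of
stage $r$ and the number $g$ of guarded positions.

Consider a \emph{reference run}, in which Step 3 of stage $r$ returns the arc
whether or not it is true. This run depends on the keys $\theta_{r,t}$ but not
on $j_r$. Say that a query \emph{opens} a guarded position $t$ if it reaches
Step 3 of stage $r$ with the arc $z_{t-1}\prec z_t$.

Suppose that $j_r=t$ is guarded. All other arcs are then true, so the real run
agrees with the reference run until a query first opens $t$. Such a query
exists. Indeed, the final proposal accepts all true statements, so it passes
the earlier stages and opens $t$. Every guarded position is a possible value
of $j_r$, whatever the keys are. Hence the reference run opens all $g$ guarded
positions.

Among the queries of the reference run that reach stage $r$, let the $N_i$-th
be the one at which the number of opened positions reaches $i$. We claim that
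\begin{equation}\label{eq:bits}
\E[N_i]\ge ib/2 .
\end{equation}
Expose each bit of a key $\theta_{r,t}$ only when Step 2 first needs it. The
learner's proposals depend on these keys only through the exposed bits. When
Step 2 is executed, the arc $z_{t-1}\prec z_t$ is contested. By transitivity,
at least one of the two statements of each pivot $a_{t,c}$ is contested too. A
newly exposed bit selects each of the two with probability $1/2$, so it ends
the query with probability at least $1/2$.

Let $X_k$ be the number of bits exposed by the $k$-th query that reaches stage
$r$. Given everything before that query, $X_k$ has expectation at most $2$,
and the event $N_i\ge k$ is determined. Opening a position exposes its entire
key. Thus
\[
ib\ \le\ \E\Bigl[\sum_{k\ge1}\ind{N_i\ge k}\,X_k\Bigr]\ \le\ 2\,\E[N_i],
\]
which proves \eqref{eq:bits}.

The cut $j_r$ is independent of the keys and equals each guarded position with
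probability at least $1/\ell$. If it is the $i$-th position to be opened, the
real run has at least $N_i-1$ queries that are answered at stage $r$. Since
$b\ge4$, the conditional expectation of the number of such queries is at least
\[
\frac1\ell\sum_{i=1}^g\Bigl(\frac{ib}2-1\Bigr)\ \ge\ \frac{bg^2}{8\ell}.
\]

Now remove the conditioning. A position is guarded with probability at least
$1-\frac18-\frac18-\frac r\ell\ge\frac14$. Hence
$\E[g^2]\ge\E[g]^2\ge\ell^2/16$, and stage $r$ answers at least $\ell b/128$
queries in expectation. No query is answered at two stages, so summing over
$r$ proves the lemma.
\end{proof}

\section{The sorting problem}\label{sec:sorting}

Given a layout, let $V$ consist of all its forms $z_t$ and $a_{t,c}$, over all
stages and histories. If there are fewer than $n$ of them, add arbitrary
points. The target is induced by a generic direction that is close enough to
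$w$ to preserve all strict inequalities between points of $V$.

A proposed order accepts $u\prec v$ if it places $u$ before $v$, and the
associated answer is the pair $\{u,v\}$. Conditions (A) and (B) hold, so
Lemma~\ref{lem:cost} applies. What remains is to make $Rb$ large while keeping
the number of forms at most $n$. We use repeatedly that
$R\ell\le d^2\le n^{2/3}$.

\subsection{A basic construction}

It is helpful to begin with the most direct layout. It makes all positions
available and sets
\begin{equation}\label{eq:basic}
z_t=x_t-x_*\sum_{q<r}\eps^q s(t,j_q).
\end{equation}
This already answers the question of~\cite{AMM} in the negative.

\begin{lemma}\label{lem:basic}
For $n\ge d^3$, we have $Q(n,d)=\Omega(d\log n\cdot\min\{d,\log n\})$.
\end{lemma}

\begin{proof}
For given $r$ and $t$, the form \eqref{eq:basic} is determined by the $r$ bits
$\ind{t<j_q}$, $q<r$. By \eqref{eq:pivot}, each such form gives rise to fewer
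than $m$ pivots. There are thus at most $R\ell\,2^Rm$ forms. With
$b=\lfloor\frac16\log n\rfloor$ and $R=\min\{\ell/2,b\}$, this number is at
most $n$. Apply Lemma~\ref{lem:cost}.
\end{proof}

This bound is tight only when $n$ is exponential in $d$. The weakness of the
layout is that, for most $t$, the bits $\ind{t<j_q}$ are far from predictable,
so each stage multiplies the number of likely versions of $z_t$ by a constant.

\subsection{An entropy-weighted construction}\label{sec:entropy}

We now move most of the history into additional coordinates of $w$. Set
\[
\kappa=\frac{\log n}{96L^2},\qquad
R=\Bigl\lfloor\ell\cdot\min\Bigl\{\frac12,\frac\kappa L\Bigr\}\Bigr\rfloor,\qquad
b=\Bigl\lfloor\frac{\log n}6\Bigr\rfloor .
\]
Since $\log n\ge L$ and $d$ is large, $R\ge1$ and $b\ge4$.

Write positions with $L$ binary digits, most significant first. For
$1\le i\le L$, a \emph{block of level $i$} consists of all positions that
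share a given $i$-digit prefix ending in $1$. There are $2^{i-1}$ such blocks,
and each contains a $2^{-i}$ fraction of the positions. Let $I(t)$ be the set
of indices at which $t$ has digit $0$. For $i\in I(t)$, let $B_i(t)$ be the
block of level $i$ whose first $i-1$ digits agree with those of $t$.
Considering the first digit at which $t$ and $j$ differ gives
\begin{equation}\label{eq:dyadic}
\ind{t<j}=\sum_{i\in I(t)}\ind{j\in B_i(t)}.
\end{equation}

Let $\tau_i=\lceil\kappa2^i\rceil$. For every block $B$ of level $i$ and every
positive multiple $\rho<R$ of $\tau_i$, we give $w$ the coordinate
\[
u_{B,\rho}=\sum_{q<\rho}\eps^q\,\ind{j_q\in B}.
\]
We let $u_{B,0}$ be the zero form. Large blocks are hit often, and their sums
are stored often. Small blocks are numerous, but their sums are stored rarely.
The number of new coordinates is at most
\[
\sum_{i=1}^L2^{i-1}\frac R{\tau_i}\ \le\ \frac{LR}{2\kappa}\ \le\ \frac\ell2 .
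\]
So $w$ uses at most $4\ell\le d$ coordinates in all.

At stage $r$, put $\rho_i=\tau_i\lfloor r/\tau_i\rfloor$ and define
\begin{equation}\label{eq:entropy}
z_t=x_t-t\,x_*\sum_{q<r}\eps^q-\ell\sum_{i\in I(t)}
\Bigl(u_{B_i(t),\rho_i}+x_*\sum_{q=\rho_i}^{r-1}\eps^q\,\ind{j_q\in B_i(t)}\Bigr).
\end{equation}
At $w$, the expression in parentheses equals
$\sum_{q<r}\eps^q\ind{j_q\in B_i(t)}$. By \eqref{eq:dyadic}, the form $z_t$
therefore satisfies \eqref{eq:value}.

\begin{definition}
The \emph{record} $Y_{r,t}$ is the list of bits $\ind{j_q\in B_i(t)}$ for
$i\in I(t)$ and $\rho_i\le q<r$. The \emph{price} of a possible value $y$ of
the record is $\log(1/\pr[Y_{r,t}=y])$.
\end{definition}

The form \eqref{eq:entropy} is determined by $r$, $t$ and the record. Records
can be long, but most of their bits are nearly free.

\begin{lemma}\label{lem:price}
The expected price of $Y_{r,t}$ is at most $\frac1{48}\log n$.
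\end{lemma}

\begin{proof}
Let $D_k$ be the number of cut sequences whose record agrees with $Y_{r,t}$ in
its first $k$ bits. Cut sequences are equally likely, so the price is the
telescoping sum
\[
\sum_k\log\frac{D_{k-1}}{D_k}.
\]
The expectation of the $k$-th term is the entropy of the $k$-th bit given the
preceding bits, which is at most its unconditional entropy~\cite{CT}.

Each cut is a uniformly distributed position. A bit of level $i$ therefore
equals $1$ with probability $p=2^{-i}$, and its entropy is at most
$p\log(e/p)\le2^{-i}(i+2)$. The record has at most $\tau_i-1<\kappa2^i$ bits
of level $i$. Hence the expected price is at most
\[
\sum_{i=1}^L\kappa(i+2)\ \le\ 2\kappa L^2\ =\ \frac{\log n}{48}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Declare $t$ available at stage $r$ if the price of $Y_{r,t}$ is at most
$\frac16\log n$. This depends only on the history. By Lemma~\ref{lem:price}
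and Markov's inequality, it happens with probability at least $7/8$. We have
thus defined a layout.

A record of price at most $\frac16\log n$ has probability at least $n^{-1/6}$.
So for each $r$ and $t$ there are at most $n^{1/6}$ such records. Each gives
one form $z_t$ and fewer than $m\le n^{1/6}$ pivots. The number of forms is at
most $R\ell\,n^{1/3}\le n$, and Lemma~\ref{lem:cost} yields
\[
Q(n,d)\ \ge\ \frac{R\ell b}{128}\ =\
\Omega\Bigl(d^2\log n\cdot\min\Bigl\{1,\frac{\log n}{\log^3 d}\Bigr\}\Bigr).
\]
The matching upper bound for $\log n\ge\log^3 d$ is that of~\cite{AMM}.
\end{proof}

\section{Proper learners}\label{sec:proper}

A proposal that comes from a direction treats two pairs alike whenever they
have the same difference. We may therefore put only the differences of the
forms into $V$. These depend on very little of the history.

\subsection{Upper bounds}

The bound $Q_{\rm prop}(n,d)=O(d^2\log n)$ is proved in~\cite{AMM}. For
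halfspaces we recall the standard argument.

There are $n^{O(d)}$ possible targets. Represent each by one parameter vector
$(w,\beta)\in\R^{d+1}$. By the centerpoint theorem~\cite{Matousek}, there is a
vector such that every closed halfspace containing it also contains at least a
$1/(d+2)$ fraction of the surviving representatives. Propose this vector. Each
counterexample rules out a closed halfspace of parameters that contains it, so
$O(d^2\log n)$ queries suffice.

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
Use the basic layout \eqref{eq:basic}, with $R=\ell/2$ and
$b=\lfloor\frac13\log n\rfloor$. Let $V$ contain the origin and the point
$v-u$ for every statement $u\prec v$, over all stages and histories.

We first count these points. By \eqref{eq:step},
\[
z_t-z_{t-1}=x_t-x_{t-1}-x_*\sum_{q<r}\eps^q\bigl(1-\ell\,\ind{j_q=t}\bigr).
\]
The cuts are distinct, so this form is determined by $r$, $t$, and the earlier
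stage, if any, whose cut is $t$. The arcs thus contribute at most $R^2\ell$
points. If $t$ is guarded, there is no such stage. By \eqref{eq:pivot}, the
forms $a_{t,c}-z_{t-1}$ and $z_t-a_{t,c}$ then depend only on $r$, $t$ and
$c$. Altogether there are at most $1+R^2\ell+2R\ell m\le n$ points. Add
arbitrary points to reach $n$.

For rankings, choose the target as in Section~\ref{sec:sorting}. For each
proper proposal, fix a generic direction $w'$ that induces it. The proposal
accepts $u\prec v$ if $(v-u)(w')>0$, and the associated answer is the pair
$\{0,v-u\}$. Conditions (A) and (B) hold.

For halfspaces, the target is $\{p\in V:p(w)>0\}$, which never contains the
origin. A proposal that contains the origin can be answered by the origin.
This reveals nothing, so we may assume that no such proposal is made. Every
proposal is then $\{p\in V:p(w')>\beta\}$ with $\beta\ge0$. It accepts
$u\prec v$ if $(v-u)(w')>\beta$, and the associated answer is the point $v-u$.
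Since $\beta\ge0$, this relation is irreflexive and transitive, so (A) holds.
If a statement is true and contested, then $v-u$ lies in the target and not in
the proposal, so (B) holds.

In both cases, Lemma~\ref{lem:cost} gives at least
$R\ell b/128=\Omega(d^2\log n)$ queries.
\end{proof}

\section{Variants of the model}\label{sec:variants}

We close with three changes to the rules. The lower bound survives the first
two, and it disappears under the third.

\subsection{Untruthful counterexamples}

Suppose that the oracle may return up to $k$ false counterexamples. Alon,
Moran and Moran~\cite{AMM} give a proper learner that makes $O(d^2\log n+dk)$
queries, and they prove a lower bound of $\Omega(dk)$ for all learners. Our
oracle never lies, so our bounds apply for every $k$. The worst-case
complexity is therefore $\Theta(d^2\log n+dk)$ when $\log n\ge\log^3 d$. For
proper learners, this holds for all $n\ge d^3$.

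\subsection{Separation oracles}

Consider a known list of $n$ strict linear inequalities in $d$ variables, and
an unknown feasible subsystem. An algorithm proposes a point and is either
told that it satisfies the subsystem or shown a violated inequality of the
subsystem.

\begin{claim}
For $n\ge d^3$, there is a list for which every algorithm needs
$\Omega(d^2\log n)$ proposals in expectation to find a feasible point.
\end{claim}

\begin{proof}
Take the inequalities $p(w')>0$ for the points $p$ of
Section~\ref{sec:proper}. Let the subsystem consist of those that $w$
satisfies. A point $w'$ accepts $u\prec v$ if $(v-u)(w')>0$, and the
associated answer is that inequality. Conditions (A) and (B) hold, so
Lemma~\ref{lem:cost} applies.
\end{proof}

\subsection{Counterexamples together with comparisons}

Finally, suppose that the learner may also ask for the order of a pair of its
choice. The usual halving argument then recovers the information-theoretic
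bound.

\begin{claim}
With both kinds of queries, $O(d\log n)$ queries suffice to find the target
ranking.
\end{claim}

\begin{proof}
If some pair is ordered each way by at least a third of the surviving
candidates, compare it. Otherwise every pair has a majority of more than two
thirds. The majority tournament then has no directed triangle, so it is a
linear order, and the learner proposes it. Each query either ends the process
or eliminates at least a third of the surviving candidates, of which there are
initially $n^{O(d)}$.
\end{proof}

\end{document}
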